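# Optimal cumulant bounds for geometric functionals of determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of geometric scores over a stationary determinantal point process in a window of volume $n$. The kernel is continuous and Hermitian, and no decay is assumed. The range of the scores is bounded or controlled by empty regions, as in germ-grain models, nearest neighbour graphs and Voronoi tessellations. For statistics of linear growth we prove the optimal bound $nC^kk!$ on the $k$-th cumulant. For growth of order $q$ the bound is $nC^kk!^q$, and the exponent is sharp. When the variance is of volume order, we obtain the Berry–Esseen rate $n^{-1/2}$ for every $q$, and Cramér asymptotics and moderate deviations on all scales for $q=1$. The main tool is a zero-freeness theorem for polymer models over determinantal processes which needs no mixing.

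## 1 Introduction and main results

### 1.1 General introduction

Let $\mathcal P$ be a stationary point process on $\mathbb R^d$, and let $\mathcal P_n$ be its restriction to $W_n=[-\frac12n^{1/d},\frac12n^{1/d})^d$, $n\ge1$. Many statistics of stochastic geometry have the form
$$\mu_n^\xi(f)=\sum_{x\in\mathcal P_n}\xi(x,\mathcal P_n)\,f(xn^{-1/d}),$$
where the score $\xi$ depends on the configuration near $x$. One expects them to behave like sums of $n$ independent variables. For such a sum with exponential moments, the $k$-th cumulant is at most $nC^kk!$, the error in the central limit theorem is $O(n^{-1/2})$, and moderate deviations are Gaussian on all scales $o(\sqrt n)$.

For Poisson input, the theory of stabilization [PY01] has reached the rate $n^{-1/2}$ [LPS16, LSY19]. Deviations were studied in [BESY08, ERS15]. The general cumulant bound of [ERS15] is $nC^kk!^{1+\gamma}$ with $\gamma\ge1$. The value $\gamma=0$ is known for special models, such as the volume of the Boolean model [Hei05].

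Less is known for dependent input. Błaszczyszyn, Yogeshwaran and Yukich [BYY19, BYY26] proved central limit theorems under fast decay of correlations; see also [PDL19]. Fenzl [Fen19] made the theory of [BYY19] quantitative through a cumulant bound with an explicit $\gamma\ge1$. For the area covered by discs centred at the Ginibre process, his result has $\gamma=2$. It gives the rate $n^{-1/10}$ and moderate deviations on scales $o(n^{1/10})$. He names $\gamma=0$ as the optimal value and regards it as out of reach.

Under exponential mixing, Cong and Xia [CX23] obtained the Wasserstein rate $n^{-1/2}$ for scores of bounded range and $n^{-1/2}(\log n)^{5d}$ for stabilizing scores. Cong, Xia and Yukich [CXY26] lowered the exponent $5d$ to $3d$. None of these results covers the sine process, whose kernel is not integrable. Results without decay concern mainly linear statistics and $U$-statistics [Sos02, BL16].

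We prove the bound with $\gamma=0$ for every stationary determinantal process with a continuous Hermitian kernel. It applies, for instance, to covered volumes, to the length of the $k$-nearest neighbour graph and to bounded functions of Voronoi cells. For scores of faster growth we find the sharp exponent, and we still obtain the rate $n^{-1/2}$ in Kolmogorov distance.

Sections 1.2–1.4 contain the assumptions and results. Section 2 treats examples and sharpness, and Section 3 contains the proofs.

### 1.2 Main notions and assumptions

For a configuration $\mathcal X$, we write $\mathcal X(U)$ for its number of points in $U$, and $\mathcal X(\theta)=\sum_{x\in\mathcal X}\theta(x)$. Inner products are linear in the second argument. Cubes are parallel to the axes. The $k$-th cumulant is denoted by $\kappa^{(k)}$, and $\mathcal N$ is a standard Gaussian variable.

#### Determinantal input

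The process $\mathcal P$ is stationary and has correlation functions $\det(K(x_i,x_j))_{i,j}$. The kernel $K$ is continuous and Hermitian, and $0\le K\le1$ as an operator on $L^2(\mathbb R^d)$; see [Sos00, HKPV09]. The intensity is $\rho=K(x,x)>0$. The kernel itself need not be translation invariant.

#### Void stabilization

A score is a real measurable function $\xi(x,\mathcal X)$ of a finite set $\mathcal X\subset W_n$ and a point $x\in\mathcal X$. It need not be translation invariant. It may depend on $n$, but the constants below may not.

Fix $c_0\in(0,1)$, $r_0>0$ and $\nu\in\mathbb N_0$, and put $Q_r(x)=W_n\cap(x+[-r,r]^d)$. We call $r\ge r_0$ *safe* for $(x,\mathcal X)$ if $Q_r(x)=W_n$, or if every closed cube of side $c_0r$ in $Q_r(x)$ contains at least $\nu$ points of $\mathcal X$.

**Definition 1.1 (VS: Void stabilization).** The score satisfies VS if $\xi(x,\mathcal X)=\xi(x,\mathcal X\cap Q_r(x))$ whenever $r$ is safe for $(x,\mathcal X)$.

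Thus a long range of dependence must be caused by a nearly empty region of comparable size. The case $\nu=0$ is that of bounded range.

#### Growth condition

**Definition 1.2 (G: Growth).** Let $q\ge1$. The score satisfies G$(q)$ if there is a constant $C$ such that
$$\sum_{x\in\mathcal Y}|\xi(x,\mathcal X)|\le C\big(\mathcal X(U)+\operatorname{Vol}(U)\big)^q,\qquad U=\bigcup_{x\in\mathcal Y}Q_{r_x}(x),$$
for all $\mathcal Y\subset\mathcal X$ and all choices of radii $r_x$ safe for $(x,\mathcal X)$.

A sufficient condition is
$$|\xi(x,\mathcal X)|\le C\big(\mathcal X(Q_r(x))+\operatorname{Vol}Q_r(x)\big)^{q-1}\quad\text{for all safe }r.\tag{1.1}$$
In particular, bounded scores satisfy G$(1)$.

### 1.3 Main results

In this subsection $\xi$ satisfies VS and G$(q)$, and $f$ is measurable with $\|f\|_\infty\le1$. We write $H_n=\mu_n^\xi(f)$ and $\sigma_n^2=\operatorname{Var}H_n$. The positive constants $c,C,t_0$ do not depend on $n$ or $f$.

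**Theorem 1.3 (Bound on cumulants).** The function $\varphi_n(t)=\mathbb Ee^{\mathrm itH_n}$ has no zero in $[-t_0,t_0]$, and
$$\big|(\log\varphi_n)^{(k)}(t)\big|\le nC^kk!^q\qquad\text{for all }k\ge1,\ n\ge1,\ |t|\le t_0.$$
In particular, $|\kappa^{(k)}(H_n)|\le nC^kk!^q$.

For $q=1$ it follows that $\mathbb Ee^{zH_n}$ is finite and non-zero on a complex disc that does not depend on $n$. For $q>1$, the bound at $t\neq0$ contains more information than the cumulants do. It is the reason why the next rate does not depend on $q$.

**Theorem 1.4 (Berry–Esseen bound).** If $\sigma_n>0$, then
$$\sup_{x\in\mathbb R}\big|\mathbb P(H_n-\mathbb EH_n\le x\sigma_n)-\mathbb P(\mathcal N\le x)\big|\le\frac{Cn}{\sigma_n^3}.$$
This is $O(n^{-1/2})$ when the variance is of volume order.

**Theorem 1.5 (Concentration inequality).** For all $x\ge0$,
$$\mathbb P(|H_n-\mathbb EH_n|\ge x)\le C\exp\big(-c\min\{x^2/n,\ x^{1/q}\}\big).$$

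**Theorem 1.6 (Cramér asymptotics and moderate deviations).** Suppose that $\sigma_n^2\ge c_1n$ for large $n$, and let $c,C$ also depend on $c_1>0$. For large $n$ and $0\le x\le cn^{1/(4q-2)}$,
$$\left|\log\frac{\mathbb P(\pm(H_n-\mathbb EH_n)\ge x\sigma_n)}{\mathbb P(\mathcal N\ge x)}\right|\le C\,\frac{1+x^3}{n^{1/(4q-2)}}.$$
If $a_n\to\infty$ and $a_n=o(n^{1/(4q-2)})$, then $(H_n-\mathbb EH_n)/(a_n\sigma_n)$ satisfies a moderate deviation principle with speed $a_n^2$ and rate function $x^2/2$. For $q=1$ this covers every scale between the central limit theorem and the law of large numbers.

**Remark 1.7.** As in [BYY19, Fen19, CXY26], we treat variance lower bounds as a separate problem. Theorems 1.3–1.5 do not require one. Condition VS is more restrictive than exponential stabilization. In particular, we do not cover random sequential adsorption, where long ranges are caused by chains of time marks. Nor do we treat Gibbsian input.

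We now outline the proof. We cut the window into large blocks and write $K$ as a block-diagonal kernel plus a remainder. The remainder need not be summable. However, it has bounded operator norm and small trace norm per unit volume. Theorem 3.1 shows that these two properties keep the partition function of a dilute polymer model away from zero. Condition VS then turns $e^{\mathrm itH_n}$ into such a model.

Several ingredients are classical. We use the factorial moment expansion [Bła95, BYY19] and Dobrushin's inductive treatment of polymer models [Dob96, KP86]. Grassmann algebras and Gram's inequality come from constructive field theory [GK85, SW00], where the tree expansions need an integrable covariance. Carrying auxiliary complex fields through the induction is inspired by the Asano–Ruelle method [Rue71, LPRS16]; an induction on complex densities for Gibbs processes appears in [MP23]. The new step replaces integrability by two facts. Our family of auxiliary functionals is closed under Palm conditioning, and zero-freeness within this family bounds all its local correlation functions in $L^1$.

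### 1.4 Extension to marked point processes

The proofs use the kernel only through the vectors $a_x$ of Lemma 3.2. They remain valid if points carry marks $\mu$ in a standard probability space $(\mathbb M,\mathbb Q)$, provided that VS and G$(q)$ hold uniformly in the marks. One replaces $dx$ by $dx\,\mathbb Q(d\mu)$ throughout. For independent marks, take $a_{(x,\mu)}=a_x$. For a superposition of $j$ independent copies of $\mathcal P$, let $\mathbb Q$ be uniform on $\{1,\dots,j\}$ and take $a_{(x,\mu)}=\sqrt j\,a_x\otimes e_\mu\in L^2(\mathbb R^d;\mathbb C^j)$. In both cases the three properties of Lemma 3.2 persist, with $\rho$ the total intensity.

## 2 Examples and applications

### 2.1 Examples of point processes

The results apply to the Ginibre process, to the sine process, and to every kernel $K(x,y)=\int g(\omega)e^{2\pi\mathrm i\,\omega\cdot(x-y)}d\omega$ with a non-zero integrable $g\colon\mathbb R^d\to[0,1]$. By Section 1.4 they apply to $\alpha$-determinantal processes with $-1/\alpha\in\mathbb N$, since these are superpositions [HKPV09, Section 4.10].

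They also hold for homogeneous Poisson input. In that case the blocks are independent and $|\mathbb Ew_S|\le\|w_S\|_S$, so Theorem 3.1 reduces to Dobrushin's criterion.

### 2.2 Examples of admissible statistics

#### Scores of bounded range

The volume of the $k$-covered region of a germ-grain model with balls of fixed radius is a sum of bounded scores of bounded range [Fen19, Section 2.2]. So $q=1$. The same holds for the number of isolated vertices of a random geometric graph. Counts of connected subgraphs with $j$ vertices satisfy (1.1) with $q=j$.

In the next two examples we take $r_0=1$ and $c_0=1/(4\sqrt d)$. Suppose that $r$ is safe and $Q_r(x)\ne W_n$. Then all sides of $Q_r(x)$ have length at least $r$, and so
$$\text{every point of }Q_r(x)\text{ has at least }\nu\text{ points of }\mathcal X\cap Q_r(x)\text{ within distance }r/4.\tag{2.1}$$

#### Nearest neighbour graphs

Let $N(x)$ consist of the $k$ nearest neighbours of $x$. Ties are broken lexicographically, and all other points are taken if there are fewer than $k$. For $\alpha\ge0$ put
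$$\xi(x,\mathcal X)=\sum_{y\in N(x)}|x-y|^\alpha\big(1-\tfrac12\mathbf 1_{x\in N(y)}\big).$$
The sum of these scores is the total $\alpha$-power length of the undirected graph. By (2.1) with $\nu=k+1$, the sets $N(x)$ and $N(y)$, $y\in N(x)$, are unchanged when the points outside $Q_r(x)$ are deleted. This gives VS.

Let $D_x=\max_{y\in N(x)}|x-y|$. A point lies in at most $k$ of the open balls with centre $x$ and radius $D_x/2$. Indeed, among the balls containing it, the centre $x$ of the largest is at distance less than $D_x$ from all other centres. Each ball meets $Q_{r_x}(x)$ in volume at least $cD_x^d$. Hence $\sum_{x\in\mathcal Y}D_x^d\le C\operatorname{Vol}(U)$, and G$(q)$ holds with $q=\max\{1,\alpha/d\}$. The total edge length therefore has $q=1$ in every dimension.

#### Voronoi tessellations

Let $V$ be the Voronoi cell of $x$ in $W_n$, and let $\xi=h(x,V)$ with $|h(x,V)|\le C(1+\operatorname{diam}V)^\alpha$. By (2.1) with $\nu=1$ and convexity, the cell of $x$ with respect to $\mathcal X\cap Q_r(x)$ lies within distance $r/4$ of $x$. Points outside $Q_r(x)$ cannot cut it. So VS holds, and (1.1) holds with $q=1+\alpha/d$. The number of cells with a prescribed property has $q=1$. The total edge length in the plane has $q=3/2$.

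### 2.3 Sharpness

If $H_n$ is integer-valued, Chebyshev's inequality and $\sigma_n^2\le Cn$ give an atom of mass at least $cn^{-1/2}$. So the rate in Theorem 1.4 is optimal.

If $H_n$ is bounded and not constant, then $\mathbb Ee^{zH_n}$ is entire of exponential type and has a zero by Hadamard's theorem. So the exponent $q=1$ in Theorem 1.3 cannot be lowered.

For $q>1$, take $\|K\|<1$, $f=1$ and the nearest neighbour score with $\alpha=qd$. Let $K_n$ be the restriction of $K$ to $W_n$, and let $J=K_n(1-K_n)^{-1}\ge K_n$. The two-point Janossy density is
$$\det(1-K_n)\det(J(x_i,x_j))_{i,j\le2}\ge e^{-Cn}\big(\rho^2-|K(x_1,x_2)|^2\big).$$
Since $K(\cdot,x)$ is square integrable, for large $n$ there is probability at least $e^{-C'n}$ that $\mathcal P_n$ consists of two points near opposite corners. On this event $H_n\ge cn^q$, whereas $\mathbb EH_n\le Cn$. A cumulant bound with an exponent $q'\in[1,q)$ would imply Theorem 1.5 with $q'$. That would bound the same probability by $C\exp(-c\min\{n^{2q-1},n^{q/q'}\})$, a contradiction.

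## 3 Proofs

### 3.1 Proof of a polymer theorem without decay of correlations

Let a cube $W$ be tiled by half-open cubes of side $\ell$, called *blocks*. We identify a set $S$ of blocks with its union and write $|S|$ for the number of blocks in it. A *functional on $S$* is a measurable complex function $F$ of finite configurations that depends only on $\mathcal X\cap S$. Define
$$\|F\|_S=\inf\Big\{\sum_jc_j\exp\Big(\rho\int_S(e^{\theta_j(x)}-1)\,dx\Big)\ :\ |F(\mathcal X)|\le\sum_jc_je^{\mathcal X(\theta_j)}\text{ for all }\mathcal X\subset S\Big\}.$$
The infimum is over finite families of constants $c_j\ge0$ and measurable $\theta_j\colon S\to[-1,1]$. The quantity minimized is the Poisson expectation of the majorant.

**Theorem 3.1.** For every $\delta>0$ there is $L_0=L_0(K,\delta)$ with the following property. Let $\ell\ge L_0$. For each non-empty set $S$ of blocks let $w_S$ be a functional on $S$, and suppose that
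$$\sum_{S\ni B}e^{\delta\operatorname{Vol}(S)}\|w_S\|_S\le1\quad\text{for every block }B.\tag{3.1}$$
For a set $\Lambda$ of blocks put
$$Z_\Lambda=\mathbb E\sum_{\{S_1,\dots,S_j\}}w_{S_1}(\mathcal P)\cdots w_{S_j}(\mathcal P),$$
where the sum runs over all families of disjoint non-empty subsets of $\Lambda$, and the empty family contributes $1$. Then $Z_\Lambda\neq0$, and $|Z_\Lambda/Z_{\Lambda\setminus B}-1|\le\frac12$ for every $B\in\Lambda$.

#### Splitting the kernel

Call a bounded family $(g_x)_{x\in\mathbb R^d}$ in $L^2(\mathbb R^d)$ *tight* if $\sup_x\int_{|y-x|>R}|g_x(y)|^2dy\to0$ as $R\to\infty$.

**Lemma 3.2.** There is a continuous map $x\mapsto a_x\in L^2(\mathbb R^d)$ such that

1. $\langle a_x,a_y\rangle=K(x,y)$, and in particular $\|a_x\|^2=\rho$;
2. $\|\int\psi(x)a_x\,dx\|\le\|\psi\|_2$ for compactly supported $\psi\in L^2$;
3. the family $(a_x)$ is tight.

*Proof.* Let $\chi_{x,\epsilon}$ be the uniform probability density on the ball of radius $\epsilon$ around $x$. We have $\langle\chi_{x,\epsilon},K\chi_{y,\epsilon'}\rangle\to K(x,y)$ locally uniformly as $\epsilon,\epsilon'\to0$. So $K^{1/2}\chi_{x,\epsilon}$ converges locally uniformly to a vector $a_x$ satisfying 1. Moreover $\int\psi(x)a_x\,dx=K^{1/2}\psi$, which gives 2, and $K^{1/2}a_x=K(\cdot,x)$.

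By stationarity of the second correlation function, $|K(x,y)|=\phi(x-y)$ for a continuous $\phi$. We have $\phi(0)=\rho$ and $\|\phi\|_2^2=\|K^{1/2}a_x\|^2\le\rho$.

Tightness is preserved by linear combinations and uniform limits. It is also preserved by $K$. Indeed, if $g_x$ is supported within distance $R$ of $x$, the norm of $Kg_x$ beyond distance $R+R'$ is at most $\|g_x\|_1\|\phi\mathbf 1_{|\cdot|>R'}\|_2$. The general case follows by truncation and $\|K\|\le1$. Polynomial approximation now shows that $K^{1/2}$ preserves tightness.

For fixed $\epsilon$, the family $g_x=\rho^{-1}\chi_{x,\epsilon}K(\cdot,x)$ is tight. Since $\|a_x-\rho^{-1}K(y,x)a_y\|^2=\rho-\phi(x-y)^2/\rho$, we get
$$\|a_x-K^{1/2}g_x\|^2\le\sup_{|z|\le\epsilon}\big(\rho-\phi(z)^2/\rho\big).$$
The right side tends to $0$ with $\epsilon$, which proves 3. ∎

Fix $s\in(0,1]$, to be chosen later. For $x$ in a block $B$, put $b_x=a_x\mathbf 1_B$ and $b_x'=a_x-b_x$. By tightness, $\|b'_x\|$ is small unless $x$ is near the boundary of $B$. So for all $\ell$ above a threshold depending only on $K$ and $s$,
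$$\ell^d\ge160s^{-4}\qquad\text{and}\qquad\int_B\|b'_x\|^2dx\le s^4\ell^d\quad\text{for every block }B.\tag{3.2}$$
We assume this from now on.

Contributions of different blocks to $\int_W\psi(x)b_x\,dx$ are orthogonal, so this map is a contraction by Lemma 3.2. The same map with $b_x'$ therefore has norm at most $2$. In $\mathcal H=L^2(\mathbb R^d)\oplus L^2(\mathbb R^d)$ put
$$u_x=(sa_x,\ s^{-1}b'_x),\qquad v_x=(s^{-1}b'_x,\ sb_x).$$
Then
$$K(x,y)=K_0(x,y)+\langle u_x,v_y\rangle,\qquad K_0(x,y)=\langle b_x,b_y\rangle,$$
and $K_0$ vanishes between different blocks.

Write $g'g^*$ for the operator $\psi\mapsto\langle g,\psi\rangle g'$, and put $\Sigma_S=\int_S(u_xu_x^*+v_xv_x^*)\,dx$. The preceding bounds give
$$\|\Sigma_S\|\le10s^{-2},\qquad\operatorname{tr}\Sigma_S\le2(\rho+1)s^2\operatorname{Vol}(S).\tag{3.3}$$

#### An algebra of determinants

Let $\mathcal A^0=\bigoplus_{l\ge0}\overline{\Lambda^l\mathcal H}\otimes\Lambda^l\mathcal H$, with algebraic sums and tensor products. Multiplication is the wedge product in each factor, and it is commutative. The algebra is generated by the elements $[g,g']=\bar g\otimes g'$, which are antilinear in $g$, linear in $g'$, and have square zero.

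Give a monomial $\prod_i[g_i,g_i']$ the weight $\prod_i\|g_i\|\|g_i'\|$. The norm of an element is the infimum of $\sum_j|c_j|\,\mathrm{weight}(M_j)$ over its representations $\sum_jc_jM_j$ by monomials. The completion $\mathcal A$ is a commutative Banach algebra. We identify $[g,g']$ with $g'g^*$. Thus every trace class operator $T$ is an element of $\mathcal A$, and $e^T$ will mean its exponential in $\mathcal A$.

For an orthogonal projection $P$ on $\mathcal H$, set $\langle1\rangle_P=1$ and
$$\big\langle[g_1,g_1']\cdots[g_l,g_l']\big\rangle_P=\det\big(\langle g_i,Pg_j'\rangle\big)_{i,j\le l}.$$
By the Gram–Hadamard inequality, this extends to a linear functional of norm one on $\mathcal A$. We need three identities:
$$\langle e^T\rangle_P=\det(1+PT),\tag{3.4}$$
$$\langle[g,g]A\rangle_P=\|Pg\|^2\langle A\rangle_{P_g}\qquad(A\in\mathcal A),\tag{3.5}$$
$$[g,g']=\tfrac14\sum_{\omega^4=1}\bar\omega\,[g+\omega g',g+\omega g'].\tag{3.6}$$
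Here $P_g$ is $P$ minus the projection onto $\mathbb C\,Pg$.

For $T=\sum_j[g_j,g_j']$ of finite rank, $e^T=\prod_j(1+[g_j,g'_j])$, and (3.4) is the expansion in principal minors. The general case follows by continuity. Identity (3.5) is the Schur complement formula; it plays the role of Palm conditioning. Identity (3.6) is polarization.

For $\mathbf z\in W^k$ define
$$\mathcal D(\mathbf z)=\sum_{I,J}(-1)^{\sum I+\sum J}\det\big(K_0(z_i,z_j)\big)_{i\notin I,\,j\notin J}\prod_{p=1}^{|I|}[u_{z_{i_p}},v_{z_{j_p}}].$$
The sum runs over subsets $I=\{i_1<i_2<\dots\}$ and $J=\{j_1<j_2<\dots\}$ of $\{1,\dots,k\}$ of equal size. The formula for the determinant of a sum gives $\langle\mathcal D(\mathbf z)\rangle_{\mathrm{id}}=\det(K(z_i,z_j))$. Permuting the points permutes the terms, so $\mathcal D$ is symmetric. If no block meets both $\mathbf z$ and $\mathbf z'$, the minors of $K_0$ and their signs factorize, so $\mathcal D(\mathbf z,\mathbf z')=\mathcal D(\mathbf z)\mathcal D(\mathbf z')$.

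Let $F$ be a functional on $S$ with $|F(\mathcal X)|\le Ce^{C\mathcal X(S)}$. Put
$$\widehat F(\mathbf z)=\sum_{\mathcal Y\subset\mathbf z}(-1)^{|\mathbf z|-|\mathcal Y|}F(\mathcal Y),\qquad F^\flat=\sum_{k\ge0}\frac1{k!}\int_{S^k}\widehat F(\mathbf z)\mathcal D(\mathbf z)\,d\mathbf z\in\mathcal A.$$
The integrand grows at most exponentially in $k$, even term by term in $(I,J)$. So this series and its rearrangements below converge absolutely. The function $\widehat F$ vanishes unless all points lie in $S$, so $F^\flat$ does not change if $S$ is enlarged.

Möbius inversion gives $F(\mathcal X)=\sum_{\mathcal Z\subset\mathcal X}\widehat F(\mathcal Z)$. With the factorization of $\mathcal D$, we obtain
$$\mathbb EF(\mathcal P)=\langle F^\flat\rangle_{\mathrm{id}},\qquad(FF')^\flat=F^\flat F'^\flat\tag{3.7}$$
whenever $F$ and $F'$ are functionals on disjoint sets of blocks.

#### Comparison with the Poisson process

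Let $\omega$ be uniform on the fourth roots of unity. Define a measure $m_S=m_S^1+m_S^2$ on $\mathcal H$ as follows:

- $m^1_S$ is the image of $dx$ on $S$ under $x\mapsto u_x+\omega v_x$, averaged over $\omega$;
- $m^2_S$ is the image of $dx\,dy/\operatorname{Vol}(S)$ on $S^2$ under $(x,y)\mapsto u_x+\omega v_y$, averaged over $\omega$.

Averaging removes the cross terms, so
$$\int gg^*\,m_S(dg)=2\Sigma_S.\tag{3.8}$$
Put $\alpha_S=(8\rho+9)s^2\operatorname{Vol}(S)$.

**Lemma 3.3.** Let $\lambda$ be a continuous linear functional on $\mathcal A$ such that
$$\int\big|\lambda([g_1,g_1]\cdots[g_l,g_l])\big|\,m_S(dg_1)\cdots m_S(dg_l)\le\alpha_S^l\,|\lambda(1)|\quad\text{for all }l\ge1.\tag{3.9}$$
Then every functional $F$ on $S$ with $\|F\|_S<\infty$ satisfies
$$|\lambda(F^\flat)|\le e^{C_\rho s\operatorname{Vol}(S)}\|F\|_S\,|\lambda(1)|,$$
where $C_\rho$ depends only on $\rho$.

*Proof.* Given a majorant $\sum_jc_je^{\mathcal X(\theta_j)}$, split $F$ in proportion to its terms. By linearity it suffices to treat the case $|F(\mathcal X)|\le e^{\mathcal X(\theta)}$.

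In the sum defining $\mathcal D$, call the points indexed by $I\cap J$, $I\setminus J$ and $J\setminus I$ respectively $\mathbf w\in S^j$, $\mathbf x\in S^l$ and $\mathbf y\in S^l$. Call the remaining points $\mathbf z\in S^p$. There are $k!/(j!\,l!^2p!)$ pairs $(I,J)$ of these sizes, and they contribute equally to $F^\flat$. Therefore
$$F^\flat=\sum_{j,l\ge0}\frac{(-1)^l}{j!\,l!^2}\int\Gamma(\mathbf w,\mathbf x,\mathbf y)\prod_{i\le j}[u_{w_i},v_{w_i}]\prod_{i\le l}[u_{x_i},v_{y_i}]\,d\mathbf w\,d\mathbf x\,d\mathbf y,\tag{3.10}$$
where
$$\Gamma(\mathbf w,\mathbf x,\mathbf y)=\sum_{p\ge0}\frac1{p!}\int_{S^p}\widehat F(\mathbf w,\mathbf x,\mathbf y,\mathbf z)\det K_0\big((\mathbf y,\mathbf z),(\mathbf x,\mathbf z)\big)\,d\mathbf z.$$
The last determinant has rows indexed by $(\mathbf y,\mathbf z)$ and columns by $(\mathbf x,\mathbf z)$.

Fix $\mathbf w,\mathbf x,\mathbf y$. Then $\widehat F(\mathbf w,\mathbf x,\mathbf y,\cdot)=\widehat{F_1}$, where $F_1$ is the iterated add-one difference of $F$ at these $j+2l$ points. Since $1+e\le4$, we have $|F_1(\mathcal X)|\le4^{j+2l}e^{\mathcal X(\theta)}$.

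Now work in the algebra built on $L^2(\mathbb R^d)$. Apply (3.6) to each $[b_{y_i},b_{x_i}]$, and then apply (3.5) $l$ times. This gives a finite decomposition
$$\det K_0\big((\mathbf y,\mathbf z),(\mathbf x,\mathbf z)\big)=\sum_\iota\beta_\iota\det\big(\langle b_{z_i},P_\iota b_{z_{i'}}\rangle\big)_{i,i'\le p}.$$
The numbers $\beta_\iota$ and the projections $P_\iota$ do not depend on $\mathbf z$. Each $P_\iota$ has corank at most $l$. Moreover
$$\sum_\iota|\beta_\iota|\le\prod_i\big(\|b_{x_i}\|^2+\|b_{y_i}\|^2\big)\le(2\rho)^l.$$

Each kernel $K_\iota(x,y)=\langle b_x,P_\iota b_y\rangle$ is a trace class positive contraction on $L^2(S)$. It defines a determinantal process $\mathcal P_\iota$, and $\Gamma=\sum_\iota\beta_\iota\mathbb EF_1(\mathcal P_\iota)$. Its intensity is
$$K_\iota(x,x)=\rho-\|b_x'\|^2-\|(1-P_\iota)b_x\|^2.$$
The last term has integral at most $l$, because $\int_W|\langle\psi,b_x\rangle|^2dx\le\|\psi\|^2$ for all $\psi$.

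The operator $A=K_\iota^{1/2}(e^\theta-1)K_\iota^{1/2}$ is self-adjoint with $A\ge-1$. Using $1-e^\theta\le1$ and (3.2), we find
$$\mathbb Ee^{\mathcal P_\iota(\theta)}=\det(1+A)\le e^{\operatorname{tr}A}\le e^lE_\theta,\qquad E_\theta=\exp\Big(\rho\int_S(e^\theta-1)+s^4\operatorname{Vol}(S)\Big).$$
Hence $|\Gamma|\le4^j(32e\rho)^lE_\theta$.

Finally, apply $\lambda$ to (3.10). By (3.6) and (3.9), the integral of the absolute value of $\lambda$ on the monomial is at most $\operatorname{Vol}(S)^l\alpha_S^{j+l}|\lambda(1)|$. Since $\sum_ly^l/l!^2\le e^{2\sqrt y}$,
$$|\lambda(F^\flat)|\le E_\theta\exp\Big(4\alpha_S+2\sqrt{32e\rho\operatorname{Vol}(S)\alpha_S}\Big)|\lambda(1)|.$$
The definition of $\alpha_S$ and $s\le1$ give the claim. ∎

#### The induction

*Proof of Theorem 3.1.* Choose $s$ with $C_\rho s\le\delta/2$. Choose $L_0$ so that (3.2) and $e^{\delta\ell^d/2}\ge2$ hold for $\ell\ge L_0$. Put
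$$G_\Lambda=\sum_{\{S_1,\dots,S_j\}}w_{S_1}^\flat\cdots w_{S_j}^\flat,$$
with the same families as in $Z_\Lambda$. By (3.7), $Z_\Lambda=\langle G_\Lambda\rangle_{\mathrm{id}}$.

Let $\eta=s^2/40$, and let $\Lambda^c$ be the set of blocks of $W$ outside $\Lambda$. Let $\mathcal T_\Lambda$ consist of the trace class operators $T$ with
$$|\langle g,Tg'\rangle|\le\eta\,\langle g,\Sigma_{\Lambda^c}g\rangle^{1/2}\langle g',\Sigma_{\Lambda^c}g'\rangle^{1/2}\quad\text{for all }g,g'\in\mathcal H.$$
By (3.3), these operators have norm at most $\frac14$. Call a functional $\lambda$ *$\Lambda$-admissible* if
$$\lambda(A)=\big\langle A\,e^T(1+\tau[h,h])\big\rangle_P$$
for some orthogonal projection $P$, some $T\in\mathcal T_\Lambda$, some $\|h\|\le1$ and some complex $|\tau|\le\frac12$. Such a functional is also $\Lambda'$-admissible for every $\Lambda'\subset\Lambda$.

We prove the following by induction on $|\Lambda|$. For every $\Lambda$-admissible $\lambda$,
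$$\lambda(G_\Lambda)\ne0\qquad\text{and}\qquad\Big|\frac{\lambda(G_\Lambda)}{\lambda(G_{\Lambda\setminus B})}-1\Big|\le\frac12\quad(B\in\Lambda).\tag{3.11}$$
The theorem is the case $P=\mathrm{id}$, $T=0$, $\tau=0$.

For $\Lambda=\emptyset$, (3.4) gives $\lambda(1)=\det(1+P(T+\tau hh^*))$. This is non-zero because $\|T+\tau hh^*\|\le\frac34$.

Now let $\Lambda\ne\emptyset$, and assume (3.11) for all proper subsets of $\Lambda$. Fix $T\in\mathcal T_\Lambda$, $h$, $\tau$ and a non-empty $S\subset\Lambda$. Write $G=G_{\Lambda\setminus S}$. For every projection $P$ put
$$\lambda_P(A)=\big\langle A\,G\,e^T(1+\tau[h,h])\big\rangle_P.$$
Steps 1–3 show that each $\lambda_P$ satisfies (3.9).

*Step 1: a bound on ratios.* Let $\widetilde T\in\mathcal T_{\Lambda\setminus S}$ and $\|g\|\le1$. By the induction hypothesis,
$$\langle Ge^{\widetilde T}\rangle_P+\tau'\langle Ge^{\widetilde T}[g,g]\rangle_P\ne0\quad\text{for all }|\tau'|\le\tfrac12.$$
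It follows that
$$\big|\langle Ge^{\widetilde T}[g,g]\rangle_P\big|<2\,\big|\langle Ge^{\widetilde T}\rangle_P\big|.\tag{3.12}$$

*Step 2: the case $l=1$ of (3.9).* Choose a measurable $\chi$ of modulus one with $\chi(g)\lambda_P([g,g])\ge0$. Put $T'=\int\chi(g)[g,g]\,m_S(dg)$. Then the integral to be bounded equals $\lambda_P(T')$.

By (3.8) and the Cauchy–Schwarz inequality,
$$|\langle g,T'g'\rangle|\le2\langle g,\Sigma_Sg\rangle^{1/2}\langle g',\Sigma_Sg'\rangle^{1/2}.$$
Since $\Sigma_{\Lambda^c}+\Sigma_S=\Sigma_{(\Lambda\setminus S)^c}$, another application of that inequality gives $T+\zeta T'\in\mathcal T_{\Lambda\setminus S}$ for $|\zeta|\le\eta/2$. On this disc write
$$\big\langle Ge^{T+\zeta T'}(1+\tau[h,h])\big\rangle_P=\Phi(\zeta)\Psi(\zeta),\qquad\Phi(\zeta)=\langle Ge^{T+\zeta T'}\rangle_P.$$
The left side has value $\lambda_P(1)$ and derivative $\lambda_P(T')$ at $\zeta=0$. The function $\Phi$ has no zeros, so both factors are holomorphic.

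By (3.12), homogeneity in $g$, (3.8) and (3.3),
$$\Big|\frac{\Phi'(0)}{\Phi(0)}\Big|\le2\int\|g\|^2m_S(dg)=4\operatorname{tr}\Sigma_S\le8(\rho+1)s^2\operatorname{Vol}(S).$$
By (3.12) with $g=h$, we have $|\Psi-1|<1$, so $\operatorname{Re}\Psi>0$ on the disc. Carathéodory's inequality gives $|\Psi'(0)|\le(4/\eta)\operatorname{Re}\Psi(0)$. With (3.2),
$$\Big|\frac{\Psi'(0)}{\Psi(0)}\Big|\le160s^{-2}\le s^2\operatorname{Vol}(S).$$
Adding the two bounds gives $\lambda_P(T')\le\alpha_S|\lambda_P(1)|$, for every $P$.

*Step 3: all $l$.* By (3.5), $\lambda_P([g_1,g_1]A)=\|Pg_1\|^2\lambda_{P_{g_1}}(A)$. Suppose that (3.9) holds with $l-1$ factors for all projections. Then the integral over $g_2,\dots,g_l$ is at most
$$\alpha_S^{l-1}\|Pg_1\|^2|\lambda_{P_{g_1}}(1)|=\alpha_S^{l-1}|\lambda_P([g_1,g_1])|.$$
Integrating over $g_1$ and using Step 2 gives (3.9) with $l$ factors.

*Step 4: adding a block.* Let $\lambda$ be $\Lambda$-admissible and let $B\in S\subset\Lambda$. By Lemma 3.3 and Steps 1–3,
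$$|\lambda(w_S^\flat G_{\Lambda\setminus S})|\le e^{\delta\operatorname{Vol}(S)/2}\|w_S\|_S\,|\lambda(G_{\Lambda\setminus S})|.$$
Applying the induction hypothesis $|S|-1$ times gives $|\lambda(G_{\Lambda\setminus S})|\le2^{|S|-1}|\lambda(G_{\Lambda\setminus B})|$. Also $2^{|S|}\le e^{\delta\operatorname{Vol}(S)/2}$. Finally,
$$G_\Lambda=G_{\Lambda\setminus B}+\sum_{B\in S\subset\Lambda}w_S^\flat G_{\Lambda\setminus S}.$$
Condition (3.1) therefore yields $|\lambda(G_\Lambda)-\lambda(G_{\Lambda\setminus B})|\le\frac12|\lambda(G_{\Lambda\setminus B})|$. Since $\lambda(G_{\Lambda\setminus B})\ne0$, this proves (3.11). ∎

### 3.2 Proof of the bound on cumulants

*Proof of Theorem 1.3.* Put
$$m_0=\lceil2/c_0\rceil,\qquad\beta=\tfrac12\,14^{-d},\qquad\delta=\tfrac18\rho\beta m_0^{-d},\qquad\varepsilon=\frac{\delta}{6\rho}.$$
Let $L\ge\max\{1,r_0,L_0(K,\delta)\}$. It will be fixed in Step 3, and $t_0$ will depend on it.

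Assume first that $n\ge L^d$. Tile $W_n$ by $m_*^d$ blocks of side $\ell\in[L,2L]$. Divide each block into $m_0^d$ congruent cubes, called *cells*.

*Step 1: polymer representation.* Let $\Delta(B,m)$ be the set of blocks at $\ell^\infty$-distance at most $m$ from $B$ in the lattice of blocks. Call $(B,m)$ *deficient* if $\Delta(B,m)$ contains a cube made of $m^d$ cells with fewer than $\nu$ points. Let $M_B$ be the least $m\ge1$ such that $(B,m)$ is not deficient or $m=m_*$.

For $x\in B$ we have $Q_{m\ell}(x)\subset\Delta(B,m)$. Every cube of side $c_0m\ell$ in $W_n$ contains a cube made of $m^d$ cells. Also $Q_{m_*\ell}(x)=W_n$. Hence the radius $M_B\ell$ is safe for all points in $B$.

Let $H_B$ be the contribution of these points to $H_n$. By VS,
$$\psi_{B,m}(t)=\mathbf 1_{\{M_B=m\}}\big(e^{\mathrm itH_B}-1\big)$$
is a functional on $\Delta(B,m)$. Multiply out the product
$$e^{\mathrm itH_n}=\prod_B\Big(1+\sum_m\psi_{B,m}(t)\Big).$$
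The terms are indexed by a set $A$ of blocks and integers $(m_B)_{B\in A}$. Join two members of $A$ if their sets $\Delta(B,m_B)$ share a block. Let $w_S(t)$ be the sum of the terms for which this graph is connected and $\bigcup_{B\in A}\Delta(B,m_B)=S$.

Then $w_S(t)$ is a functional on $S$. It vanishes unless $S$ is connected, where touching blocks count as adjacent. Decomposing each term into its components shows that $\varphi_n(t)=Z_{W_n}$ for the weights $w_S(t)$.

*Step 2: a pointwise bound.* Fix $S$ and $\mathcal X\subset S$, and put $Y=\mathcal X(S)+|S|$. A non-zero term of $w_S(t)$ has $m_B=M_B$. So there are at most $2^{|S|}$ such terms, each of the form
$$\Pi_A(t)=\prod_{B\in A}\big(e^{\mathrm itH_B}-1\big),\qquad\bigcup_{B\in A}\Delta(B,M_B)=S.$$
By G$(q)$ there is a constant $C_1$, depending on $L$, such that
$$\sum_{B\in A}|H_B|\le C_1Y^q,\qquad|H_B|\le C_1\big(\mathcal X(\Delta(B,1))+1\big)^q\quad\text{if }M_B=1.$$
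Choose $t_0$ so small that
$$t_0C_1\le\varepsilon,\qquad t_0C_1(y+1)^q\le e^{-4\delta(2L)^d/\beta}e^{\varepsilon y}\quad\text{for all }y\ge0.$$
Let $t\in[-t_0,t_0]$, and let $\zeta$ be complex with $|\zeta|=t_0Y^{1-q}\le t_0$. We have
$$|e^{\mathrm i(t+\zeta)H_B}-1|\le2\min\{1,t_0|H_B|\}\,e^{|\zeta||H_B|}.$$
Consequently,
$$|\Pi_A(t+\zeta)|\le2^{|S|}e^{\varepsilon Y}\pi_A,\qquad\pi_A=\prod_{B\in A}\min\{1,t_0|H_B|\}.$$

Select the sets $\Delta(B,M_B)$ greedily in order of decreasing $M_B$, as in Vitali's covering lemma. This gives $A'\subset A$ for which these sets are disjoint and the sets $\Delta(B,3M_B)$ cover $S$. Thus $|S|\le7^d\sum_{B\in A'}M_B^d$. One of the following two cases occurs.

- At least $\frac127^{-d}|S|\ge\beta|S|$ members of $A'$ have $M_B=1$. By disjointness and the choice of $t_0$, we get $\pi_A\le e^{-4\delta\operatorname{Vol}(S)}e^{\varepsilon Y}$.
- The members of $A'$ with $M_B\ge2$ satisfy $\sum M_B^d\ge\frac127^{-d}|S|$. For each of them $(B,M_B-1)$ is deficient, and the corresponding cubes are disjoint. Their union $D$ consists of $\sum(M_B-1)^d\ge\beta|S|$ cells, and $\mathcal X(D)\le\nu|S|$. Hence $\pi_A\le1\le e^{\nu|S|-\mathcal X(D)}$.

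Cauchy's estimate gives $|\Pi_A^{(p)}(t)|\le p!\,t_0^{-p}Y^{(q-1)p}\max_\zeta|\Pi_A(t+\zeta)|$. Moreover $Y^{(q-1)p}\le C^pp!^{q-1}e^{\varepsilon Y}$. Therefore, for all $p\ge0$,
$$|w_S^{(p)}(t)|\le C_2^p\,p!^q\,4^{|S|}e^{3\varepsilon Y}\Big(e^{-4\delta\operatorname{Vol}(S)}+\sum_De^{\nu|S|-\mathcal X(D)}\Big).\tag{3.13}$$
The sum runs over all unions $D$ of at least $\beta|S|$ cells of $S$. It has at most $2^{m_0^d|S|}$ terms.

*Step 3: the polymer condition.* The right side of (3.13) is a majorant of the kind used to define $\|\cdot\|_S$. The functions $\theta$ that occur are $3\varepsilon$ and $3\varepsilon-\mathbf 1_D$. We have
$$\rho\int_S(e^{3\varepsilon}-1)\le\delta\operatorname{Vol}(S),\qquad\rho\int_S(e^{3\varepsilon-\mathbf 1_D}-1)\le\delta\operatorname{Vol}(S)-\tfrac12\rho\operatorname{Vol}(D)\le-3\delta\operatorname{Vol}(S).$$
Thus
$$\|w_S^{(p)}(t)\|_S\le C_2^p\,p!^q\,C_3^{|S|}e^{-3\delta\operatorname{Vol}(S)},$$
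where $C_3$ depends only on $d$, $c_0$ and $\nu$, and not on $L$.

At most $(e3^d)^j$ connected sets of $j$ blocks contain a given block. Fix $L$ so large that $e3^dC_3e^{-2\delta L^d}\le\frac13$. Then
$$\sum_{S\ni B}e^{\delta\operatorname{Vol}(S)}\|w_S^{(p)}(t)\|_S\le\tfrac12C_2^p\,p!^q\qquad(p\ge0,\ |t|\le t_0).\tag{3.14}$$

*Step 4: derivatives of the logarithm.* Fix $k\ge1$ and $|t|\le t_0$. Consider the Taylor polynomials
$$\widetilde w_S(\zeta)=\sum_{p=0}^kw_S^{(p)}(t)\frac{\zeta^p}{p!},\qquad|\zeta|\le R_k=\frac1{2C_2k^{q-1}}.$$
Since $p!\le k^p$ for $p\le k$, (3.14) shows that these weights satisfy (3.1). Let $\widetilde Z_\Lambda(\zeta)$ be their partition functions, which are polynomials in $\zeta$.

Add the blocks one at a time, and sum the principal logarithms of the ratios in Theorem 3.1. This gives a holomorphic branch of $\log\widetilde Z_{W_n}$ on the disc, of modulus at most $m_*^d\log2\le n$.

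By Leibniz's rule, $\widetilde Z_{W_n}(\zeta)$ and $\varphi_n(t+\zeta)$ have the same derivatives of order at most $k$ at $\zeta=0$. Differentiation under the expectation is justified by (3.13). Hence $\varphi_n(t)\ne0$, and Cauchy's estimate gives
$$|(\log\varphi_n)^{(k)}(t)|\le n\,k!\,R_k^{-k}\le n\,(2C_2e^{q-1})^k\,k!^q.$$

It remains to treat $1\le n<L^d$. Here G$(q)$ gives $|H_n|\le C(\mathcal P(W_n)+1)^q$, and $\mathbb Ee^{\mathcal P(W_n)}\le e^{2\rho L^d}$. So $\mathbb E|H_n|^p\le C^pp!^q$. After decreasing $t_0$ and increasing $C_2$, the Taylor polynomial of order $k$ of $\varphi_n$ at $t$ stays within $\frac12$ of $1$ on $|\zeta|\le R_k$. The same Cauchy estimate applies. ∎

### 3.3 Proof of the deviation results

*Proof of Theorem 1.4.* Let $\psi(t)=\log\varphi_n(t)-\mathrm it\,\mathbb EH_n$. Theorem 1.3 gives $\sigma_n^2\le Cn$, and $|\psi'''|\le C_4n$ on $[-t_0,t_0]$. Put $t_1=\min\{t_0,\sigma_n^2/(C_4n)\}$. For $|t|\le t_1$,
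$$\big|\psi(t)+\tfrac12\sigma_n^2t^2\big|\le\tfrac16C_4n|t|^3\le\tfrac16\sigma_n^2t^2,$$
and hence
$$\big|e^{\psi(t)}-e^{-\sigma_n^2t^2/2}\big|\le\tfrac16C_4n|t|^3e^{-\sigma_n^2t^2/3}.$$
By Esseen's smoothing inequality, the Kolmogorov distance is at most
$$C\int_{\mathbb R}nt^2e^{-\sigma_n^2t^2/3}dt+\frac C{\sigma_nt_1}\le\frac{C'n}{\sigma_n^3}.\qquad∎$$

*Proof of Theorem 1.5.* Let $k\ge2$ be even. The number $\mathbb E(H_n-\mathbb EH_n)^k/k!$ is the coefficient of $\zeta^k$ in
$$\exp\Big(\sum_{p=2}^k\kappa^{(p)}(H_n)\frac{\zeta^p}{p!}\Big).$$
Let $C$ be the constant of Theorem 1.3, and take $|\zeta|=\min\{\sqrt{k/n},\,k^{1-q}/(2C)\}$. Since $p!\le2k^{p-2}$ for $2\le p\le k$, the exponent has modulus at most $2^qC^2n|\zeta|^2\le2^qC^2k$. Cauchy's estimate gives
$$\|H_n-\mathbb EH_n\|_k\le C'\max\{\sqrt{nk},\,k^q\}.$$
Apply Markov's inequality with the largest even $k\le c\min\{x^2/n,x^{1/q}\}$, for a small $c$. If there is no such $k\geq2$, the claim is trivial. ∎

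*Proof of Theorem 1.6.* We use the theorem of Rudzkis, Saulis and Statulevičius [SS91, Lemma 2.3], in the form of [DJS22, Theorem 2.3]. Suppose that $X$ has mean $0$ and variance $1$, and that $|\kappa^{(k)}(X)|\le k!^{1+\gamma}\Delta^{2-k}$ for all $k\ge3$. Put $\Delta_\gamma=\frac16(\Delta/\sqrt{18})^{1/(1+2\gamma)}$. Then, for $0\le x\le\Delta_\gamma/2$,
$$\frac{\mathbb P(X\ge x)}{\mathbb P(\mathcal N\ge x)}=e^{L(x)}\Big(1+O\Big(\frac{1+x}{\Delta_\gamma}\Big)\Big),\qquad|L(x)|\le\frac{x^3}{\Delta_\gamma},$$
with an absolute implied constant.

By Theorem 1.3 and $\sigma_n^2\ge c_1n$, the variables $X=\pm(H_n-\mathbb EH_n)/\sigma_n$ satisfy the hypothesis with $\gamma=q-1$ and $\Delta=c\sqrt n$. This proves the first assertion. In particular, $a_n^{-2}\log\mathbb P(X\ge a_nx)\to-x^2/2$ for every $x>0$ and both signs, which gives the moderate deviation principle. ∎
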